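\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newcommand\pa{\partial}
\newcommand\cC{\mathcal C}
\newcommand\CI{\mathcal C^{\infty}}
\newcommand\cQ{\mathcal Q}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of Regularity for Wright-Fisher Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of a theorem of Epstein and Mazzeo on the equation
\[
\pa_tu=a(x)\pa_x^2u+b(x)\pa_xu,\qquad 0\le x\le 1,
\]
in which $a$ is positive apart from simple zeros at the two ends, and the drift
does not point out of the interval. The theorem says that the solution
operators form a positivity preserving, strongly continuous semi-group on every
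$\cC^m([0,1])$, and that solutions with continuous data are smooth up to the
boundary for $t>0$. We conjugate the operator to one that preserves
polynomials, plus a smooth potential. Smoothing then comes from applying the
maximum principle to a linear combination of $u$ and $\pa_xu$. No explicit
kernel, localization or parametrix is needed.
\end{abstract}

\section{Introduction}
Let $L$ be the operator
\begin{equation}\label{genL}
L=a(x)\pa_x^2+b(x)\pa_x
\end{equation}
on $[0,1]$, with coefficients satisfying
\begin{equation}\label{hyp}
a(x)=x(1-x)\tilde a(x),\quad \tilde a,b\in\CI([0,1]),\quad
\tilde a>0,\quad b(0)\ge 0\ge b(1).
\end{equation}
As in~\cite{EM}, we call $L$ a generalized Wright-Fisher operator. When
$\tilde a=1$ it describes the frequency of an allele in a large population,
with $b$ recording mutation and selection. We study the problem
\begin{equation}\label{ivp}
\pa_tu=Lu\ \text{ for }t>0,\qquad u(\cdot,0)=f.
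\end{equation}
The central result of Epstein and Mazzeo, \cite[Theorem 1]{EM}, is that the
operators $\cQ_t$ which solve this problem, with the ``zero flux'' boundary
condition, form a positivity preserving and strongly continuous semi-group on
$\cC^m([0,1])$ for every $m\ge0$. The solution is smooth on
$[0,1]\times(0,\infty)$, even if $f$ is only continuous. Our purpose is to give
a short proof of all of this.

The $\cC^0$ theory of such operators goes back to Feller~\cite{Feller}.
Preservation of differentiability was studied by Dorea~\cite{Dorea} and
Ethier~\cite{Ethier76,Ethier78}. Metafune~\cite{Met} and Campiti and
Metafune~\cite{CM} proved analyticity on $\cC^0$, and~\cite{Met} also treats
regularity in $x$. The delicate point is the \emph{gain} of derivatives at the
boundary. In~\cite{EM} it is obtained by computing the heat kernels of the
operators $x\pa_x^2+b_0\pa_x$ in terms of Bessel functions, estimating a Neumann
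series for a first order perturbation at each end, gluing, and removing the
error. Chen and Stroock~\cite{CS} and Chen and Weih-Wadman~\cite{CW} also perturb
Bessel kernels, and Albanese and Mangino~\cite{AM} derive gradient bounds from
the series for these kernels. Pop~\cite{Pop} proves smoothing in all
dimensions, starting from the Schauder estimates of~\cite{EMbook}.

Here the gain comes from Proposition~\ref{grad}, a gradient bound which follows
in a few lines from the maximum principle. Applying that principle to a
time-weighted auxiliary function is Bernstein's method, but we have not found
our linear choice of function in the literature. The other ingredients are
known. Using the invariance of polynomials together with the differentiated
equation is standard, see~\cite{Ethier76} and~\cite[Chapter 8]{EK}. Trading a
drift for a potential is classical; Song and Steinr\"ucken~\cite{SS} use it for
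Wright-Fisher diffusions with selection, and Schraiber~\cite{Sch} expands such a
diffusion in a series about the neutral one. Beyond basic analysis, the only
result we quote is Phillips' theorem on bounded perturbations of a semi-group.

The paper is arranged as follows. In \S\,\ref{s.red} we reduce $L$ to a model
operator $J$ on the whole interval, plus a potential. The maximum principle is
proved in \S\,\ref{s.max} and used in \S\,\ref{s.model} to show that $e^{tJ}$
preserves $\cC^m$ and gains a derivative. In \S\,\ref{s.pert} we check that both
properties survive the addition of the potential, and the theorem follows in
\S\,\ref{s.main}. Finally \S\,\ref{s.ker}, which is not part of the proof,
deduces the form of the heat kernel at the boundary. We do not reprove the
short-time asymptotics of the kernel, which the parametrix of~\cite{EM} also
provides.

\begin{remark}[Notation]
Functions are real valued. We write $\cC^m$ for $\cC^m([0,1])$, with the norm
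$\|f\|_m=\max_{0\le k\le m}\sup|\pa_x^kf|$. Polynomials are dense in $\cC^m$, as
one sees by approximating $\pa_x^mf$ uniformly and integrating.
\end{remark}

\section{Reduction to a model operator}\label{s.red}
We first recall Feller's change of variables, see~\cite[\S\,2]{EM}, which makes
$\tilde a=1$. Put
\[
\eta(x)=\int_0^x\frac{ds}{\sqrt{a(s)}},\qquad \xi=\sin^2(\eta/2),
\]
having rescaled time so that $\eta(1)=\pi$. The substitution $s=x\tau^2$ shows
that $\eta/\sqrt x$ is smooth and positive on $[0,1)$. As $\xi=\eta^2/4+\cdots$
is an entire function of $\eta^2$, it is smooth up to $x=0$, with $\xi'(0)>0$.
The same holds at $x=1$, because $1-\xi=\sin^2((\pi-\eta)/2)$. So $\xi$ is a
diffeomorphism of $[0,1]$. In this variable the leading coefficient of $L$ is
$a(\xi')^2=\xi(1-\xi)$, and the drift $a\xi''+b\xi'$ has the sign of $b$ at
each end. From now on we may therefore assume that
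\begin{equation}\label{nf}
L=x(1-x)\pa_x^2+b(x)\pa_x,\qquad b_0:=b(0)\ge0,\quad b_1:=-b(1)\ge0.
\end{equation}

Our model is the Jacobi operator with the same drift at the two ends,
\[
J=x(1-x)\pa_x^2+\beta(x)\pa_x,\qquad \beta(x)=b_0(1-x)-b_1x.
\]
Since $b-\beta$ vanishes at $0$ and $1$, the functions
\[
h(x)=\exp\int_0^x\frac{b(s)-\beta(s)}{2s(1-s)}\,ds,\qquad V=-\frac{Jh}{h}
\]
are smooth on $[0,1]$. The product rule gives
\[
J(hf)=hJf+2x(1-x)h'f'+fJh=hLf-Vhf,
\]
that is,
\begin{equation}\label{conj}
Lf=h^{-1}(J+V)(hf).
\end{equation}
Thus, after conjugation, $L$ differs from $J$ by an operator which is bounded
on every $\cC^m$.

\section{The maximum principle and uniqueness}\label{s.max}
As in~\cite[\S\,4]{EM}, the boundary condition is imposed through regularity.
We call $w$ \emph{regular} if
\[
w\in\cC^0([0,1]\times[0,\infty))\cap\cC^1([0,1]\times(0,\infty)),
\]
and if, for each $t>0$, $\pa_x^2w$ exists on $(0,1)$ and $x(1-x)\pa_x^2w$ tends
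to $0$ at both ends. At the ends $Lw$ is then defined by continuity, and equals
$b\,\pa_xw$. We record the usual maximum principle argument in a form that can
be used twice.

\begin{lemma}\label{max}
Let $w$ be regular, with $w(\cdot,0)\ge0$. If $w$ takes a negative value, then
there is a point $(x,t)$, with $t>0$, at which
\[
w<0,\qquad (\pa_t-L)w<0,\qquad (1-x)\pa_xw\ge0.
\]
\end{lemma}
\begin{proof}
Choose $T,\epsilon>0$ so that the minimum of $w+\epsilon t$ on
$[0,1]\times[0,T]$ is negative. At a point $(x,t)$ where it is attained, we have
$w<0$, $t>0$ and $\pa_tw\le-\epsilon$. If $0<x<1$, then $\pa_xw=0$ and
$\pa_x^2w\ge0$. If $x=0$, then $\pa_xw\ge0$, and if $x=1$, then $\pa_xw\le0$.
Because $b(0)\ge0\ge b(1)$, in each case $Lw\ge0$ and $(1-x)\pa_xw\ge0$.
\end{proof}

Applying the lemma to $u-\min f$ and $\max f-u$ gives

\begin{corollary}\label{uniq}
A regular solution of~\eqref{ivp} satisfies $\min f\le u\le\max f$. In
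particular, there is at most one.
\end{corollary}

\section{Mapping properties of the model semi-group}\label{s.model}
The operator $J$ preserves the finite dimensional space of polynomials of degree
at most $n$. For a polynomial $f$ we can therefore define $P_tf=e^{tJ}f$ by a
matrix exponential. This solves $\pa_tu=Ju$ and is smooth on
$[0,1]\times[0,\infty)$, so the results of \S\,\ref{s.max} apply to it, with $J$
in place of $L$. The main step of the paper is the following estimate.

\begin{proposition}\label{grad}
For all $b_0,b_1\ge0$, every polynomial $f$, and $t>0$,
\[
\|\pa_xP_tf\|_0\le\frac{\max f-\min f}{1-e^{-t}}.
\]
\end{proposition}
\begin{proof}
Let $u=P_tf$ and $\phi=1-e^{-t}$, and set
\[
w=u+\phi\,(1-x)\pa_xu.
\]
For $D=(1-x)\pa_x$ we compute that
\begin{align*}
DJ-JD&=\big[(1-x)(1-2x)+2x(1-x)\big]\pa_x^2+\big[(1-x)\beta'+\beta\big]\pa_x\\
&=(1-x)\pa_x^2-b_1\pa_x.
\end{align*}
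Since $\pa_xw=e^{-t}\pa_xu+\phi\,(1-x)\pa_x^2u$, it follows that
\begin{equation}\label{key}
\begin{split}
(\pa_t-J)w&=e^{-t}(1-x)\pa_xu+\phi\,\big[(1-x)\pa_x^2u-b_1\pa_xu\big]\\
&=\pa_xw-(xe^{-t}+b_1\phi)\,\pa_xu.
\end{split}
\end{equation}

We claim that $f\ge0$ implies $w\ge0$. If not, take the point given by
Lemma~\ref{max}. There $w<0\le u$, which forces $x<1$ and $\pa_xu<0$. As $x<1$,
the lemma also gives $\pa_xw\ge0$. So the last line of~\eqref{key} is
non-negative, whereas $(\pa_t-J)w<0$. This proves the claim.

For general $f$, the claim applied to $f-\min f$ and $\max f-f$ shows that $w$
takes its values in $[\min f,\max f]$. The reflection $x\mapsto1-x$ merely
exchanges $b_0$ and $b_1$, so the same is true of $u-\phi\,x\pa_xu$. The
difference of these two functions is $\phi\,\pa_xu$.
\end{proof}

Higher derivatives need no new estimate, because differentiation carries one
Jacobi operator to another.

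\begin{proposition}\label{model}
For each $m\ge0$, $P_t$ extends to a strongly continuous contraction semi-group
on $\cC^m$, whose generator is defined and equal to $J$ on $\CI$. For $t>0$ it
maps $\cC^m$ into $\cC^{m+1}$, with
\begin{equation}\label{gainP}
\|P_tf\|_{m+1}\le2\Big(1+\frac1t\Big)\|f\|_m.
\end{equation}
\end{proposition}
\begin{proof}
Let $J_k$ be the Jacobi operator with parameters $b_0+k$ and $b_1+k$. By the
Leibniz formula,
\begin{equation}\label{comm}
\pa_x^kJ=(J_k-\lambda_k)\pa_x^k,\qquad\lambda_k=k(k-1+b_0+b_1)\ge0.
\end{equation}
Hence $\pa_x^kP_tf=e^{-\lambda_kt}e^{tJ_k}\pa_x^kf$ for polynomials $f$.
Corollary~\ref{uniq}, applied to $J_0,\dots,J_m$, gives
$\|P_tf\|_m\le\|f\|_m$. Proposition~\ref{grad}, applied to the same operators,
gives~\eqref{gainP}, since $(1-e^{-t})^{-1}\le1+1/t$.

By density $P_t$ extends to $\cC^m$, retaining these two bounds, the semi-group
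law and strong continuity. The extensions for different $m$ are all
restrictions of the one to $\cC^0$. The identity $P_tf-f=\int_0^tP_sJf\,ds$, read
in $\cC^m$, passes from polynomials to all $f\in\cC^{m+2}$, and this gives the
statement about the generator.
\end{proof}

\section{A perturbation estimate}\label{s.pert}
We use the bounded perturbation theorem of Phillips~\cite{Phillips}, see
also~\cite[Theorems III.1.3 and III.1.10]{EN}. It states that if $A$ generates a
strongly continuous semi-group $P_t$ on a Banach space, and $V$ is a bounded
operator, then $A+V$, with the domain of $A$, generates the strongly continuous
semi-group
\begin{equation}\label{dyson}
S_tf=\sum_{n=0}^\infty\ \int_{\Sigma_n(t)}
P_{s_0}VP_{s_1}\cdots VP_{s_n}f\,ds_1\cdots ds_n.
\end{equation}
Here $\Sigma_n(t)=\{s_i\ge0,\ s_0+\dots+s_n=t\}$ has measure $t^n/n!$, and the
term with $n=0$ is $P_tf$.

We apply this on each $\cC^m$, with $P_t$ from Proposition~\ref{model} and $V$
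from~\eqref{conj}. By~\eqref{dyson}, the resulting semi-groups are all
restrictions of the one on $\cC^0$. The factor $1/t$ in~\eqref{gainP} is not
integrable, but a familiar device gets around this: we gain the derivative only
on the longest of the $n+1$ time intervals.

\begin{proposition}\label{pert}
Let $K$ bound the norm of multiplication by $V$ on both $\cC^m$ and
$\cC^{m+1}$. For $t>0$, $S_t$ maps $\cC^m$ into $\cC^{m+1}$, with
\[
\|S_tf\|_{m+1}\le2\Big(1+K+\frac1t\Big)e^{Kt}\|f\|_m.
\]
\end{proposition}
\begin{proof}
By density it suffices to prove the bound for $f\in\cC^{m+1}$, in which
case~\eqref{dyson} holds in $\cC^{m+1}$. At each point of $\Sigma_n(t)$ some
$s_i$ is at least $t/(n+1)$. Estimate $P_{s_i}$ by~\eqref{gainP}, the factors to
its right on $\cC^m$, and the factors to its left on $\cC^{m+1}$. This gives
\[
\|S_tf\|_{m+1}\le\sum_{n=0}^\infty
2\Big(1+\frac{n+1}{t}\Big)\frac{(Kt)^n}{n!}\,\|f\|_m,
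\]
and the series sums to the stated bound.
\end{proof}

\section{Construction of the semi-group for a general Wright-Fisher operator}
\label{s.main}
In view of~\eqref{conj}, we define
\[
\cQ_tf=h^{-1}S_t(hf).
\]
For an operator not in the form~\eqref{nf}, we transport this definition by the
changes of $x$ and $t$ made in \S\,\ref{s.red}. These preserve the spaces
$\cC^m$ and the class of regular functions, and affect only the constants
below. We have arrived at the theorem of Epstein and Mazzeo, with a rate of
smoothing.

\begin{theorem}\label{main}
Let $L$ satisfy~\eqref{genL} and~\eqref{hyp}. For every integer $m\ge0$, the
operators $\cQ_t$ form a positivity preserving semi-group on $\cC^m([0,1])$, and
\[
\lim_{t\to0^+}\|\cQ_tf-f\|_m=0\qquad\text{for all }f\in\cC^m([0,1]).
\]
For every $f\in\cC^0([0,1])$, the function $u(x,t)=\cQ_tf(x)$ is smooth on
$[0,1]\times(0,\infty)$ and is the unique regular solution of~\eqref{ivp}. For
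$m,k\ge0$ there is a constant $C=C(L,m,k)$ such that
\begin{equation}\label{gainQ}
\|\cQ_tf\|_{m+k}\le Ce^{Ct}\,t^{-k}\|f\|_m\qquad\text{for }t>0.
\end{equation}
\end{theorem}
\begin{proof}
Multiplication by $h$ is an isomorphism of each $\cC^m$. Hence $\cQ_t$ is a
strongly continuous semi-group on $\cC^m$, and by~\eqref{conj} its generator is
defined and equal to $L$ on $\CI$. The bound~\eqref{gainQ} follows
from~\eqref{dyson} if $k=0$, and otherwise from Proposition~\ref{pert} applied
to each factor of $S_t=(S_{t/k})^k$.

Let $f\in\cC^0$. Strong continuity makes $u$ continuous on
$[0,1]\times[0,\infty)$, and we have just seen that $\cQ_tf\in\CI$ for $t>0$. Fix
$\epsilon>0$ and put $g=\cQ_\epsilon f$. All of $g,Lg,L^2g,\dots$ lie in the
domain of the generator on every $\cC^m$, so
$t\mapsto\cQ_tf=\cQ_{t-\epsilon}g$ is a smooth map from $(\epsilon,\infty)$ to
every $\cC^m$. Its derivative is the generator applied to $\cQ_tf$, that is,
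$L\cQ_tf$. Thus $u$ is smooth on $[0,1]\times(0,\infty)$ and
solves~\eqref{ivp}. In particular it is regular, and Corollary~\ref{uniq} gives
both uniqueness and positivity.
\end{proof}

\begin{remark}
The operator denoted $\cQ_t$ in~\cite{EM} is the one that sends $f$ to the
regular solution of~\eqref{ivp}. By uniqueness it is the operator constructed
here.
\end{remark}

\section{The heat kernel at the boundary}\label{s.ker}
In~\cite{EM} the theorem is deduced from a description of the heat kernel. We
close by showing that the boundary behavior of the kernel can instead be
deduced from the theorem. Let $L$ have the form~\eqref{nf}, let
$Z\subset\{0,1\}$ be the set of endpoints at which $b$ vanishes, and put
\[
d\mu(y)=y^{b_0-1}(1-y)^{b_1-1}\,dy.
\]

\begin{proposition}
There are functions $r\in\CI([0,1]^2\times(0,\infty))$, vanishing for $y\in Z$,
and $c_z\in\CI([0,1]\times(0,\infty))$, such that for $f\in\cC^0$
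\begin{equation}\label{kernel}
\cQ_tf(x)=\int_0^1r(x,y,t)f(y)\,d\mu(y)+\sum_{z\in Z}c_z(x,t)f(z).
\end{equation}
\end{proposition}
\begin{proof}
It is enough to prove this for $S_t$. Let $X$ be the space of smooth functions
vanishing on $Z$. On $X$ the norms of $L^1(\mu)$ and $L^2(\mu)$ are dominated by
$\|\cdot\|_1$. The coefficients of $J$ vanish on $Z$, and so
$\pa_tS_tf=VS_tf$ there; hence $J$ and $S_t$ preserve $X$. For $f,g\in X$,
integration by parts in $L^2(\mu)$ gives
$\langle Jf,g\rangle=-\int y(1-y)f'g'\,d\mu$. Thus $J$ is symmetric on $X$.
Differentiating $\langle S_sf,S_{t-s}g\rangle$ in $s$ shows that $S_t$ is too.

The polynomials in $X$ are the multiples of $\omega=\prod_{z\in Z}(y-z)$. They
are dense in $L^2(\mu)$, because $\omega^2\mu$ is finite. Orthonormalizing them
by degree gives a basis $p_n$, $n\ge|Z|$, with $Jp_n=-\lambda_np_n$ and
$\lambda_n$ as in~\eqref{comm}. Taking $t=1/(1+\lambda_n)$ in~\eqref{gainP}, we
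get
\[
\|p_n\|_{m+1}\le2e(2+\lambda_n)\|p_n\|_m.
\]
In particular $|p_n|\ge\frac12\|p_n\|_0$ on an interval of length
$\ell=1/(4e(2+\lambda_n))$, whose middle third has $\mu$-measure at least
$(\ell/3)^{1+b_0+b_1}$. As $\int p_n^2\,d\mu=1$, it follows that $\|p_n\|_0$, and
then each $\|p_n\|_m$, grows at most polynomially in $n$.

Set $\sigma_{kn}(t)=\langle S_tp_n,p_k\rangle$. By Proposition~\ref{pert},
iterated, we have for all $j$ and $N$
\[
\lambda_k^N\,|\pa_t^j\sigma_{kn}|
=\big|\langle J^N(J+V)^jS_tp_n,p_k\rangle\big|\le C_{j,N}\|p_n\|_0,
\]
uniformly for $t$ in a compact subset of $(0,\infty)$. Using this for $k\ge n$,
and $\sigma_{kn}=\sigma_{nk}$ otherwise, we see that $\pa_t^j\sigma_{kn}$ decays
faster than any power of $k+n$. Therefore
\[
r(x,y,t)=\sum_{k,n}\sigma_{kn}(t)\,p_k(x)p_n(y)
\]
converges with all its derivatives, and vanishes for $y\in Z$. The identity
$S_tf=\int rf\,d\mu$ holds for $f=p_n$, and hence, by uniform approximation, for
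every continuous $f$ vanishing on $Z$. For general $f$, apply it to
$f-\sum_{z\in Z}f(z)e_z$, where $e_0=1-y$ and $e_1=y$. This
gives~\eqref{kernel} for $S_t$, with $c_z=S_te_z-\int re_z\,d\mu$.
\end{proof}

\end{document}
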